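\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\var}{\mathsf{var}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\id}{\mathit{id}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\W}[1]{\mathsf{W}[#1]}
\newcommand{\coW}{\mathsf{coW}[1]}
\newcommand{\Atwo}{\mathsf{A}[2]}
\newcommand{\Eval}[1]{\textup{p-\textsc{Eval}}(#1)}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\rel}[1]{\mathit{#1}}
\newcommand{\cond}[2]{\par\medskip\noindent
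\fbox{\parbox{0.97\textwidth}{\textbf{Tractability condition (#1):} #2}}\par\medskip}

\title{On self-joins and tractable query evaluation\\ for SPARQL with projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Well-designed pattern trees represent the well-designed SPARQL queries built from AND and OPTIONAL. In the presence of projection, the classification of their fixed-parameter tractable classes has been confined to \emph{simple} trees, in which no relation symbol occurs twice. Mengel and Skritek left the non-simple case open.

We extend the classification to \emph{separated} trees of bounded arity. These may repeat a symbol inside a node, subject to a condition on nodes without new free variables, but may not share symbols between nodes. For every decidable class of such trees, evaluation is in $\FPT$, Turing equivalent to the clique problem, or $\W2$-hard, and computable width measures determine the case.

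We then show that no such classification exists for all well-designed trees. Up to fpt-equivalence, their evaluation problems realize every nontrivial problem in $\Atwo$. Under Turing reductions, one OPTIONAL and a fixed set of RDF predicates suffice for this. Unless $\FPT=\W1$, there are thus classes of intermediate complexity, and no computable width measure characterizes tractability.
\end{abstract}

\section{Introduction}

The OPTIONAL operator lets a SPARQL query return partial answers when some of the requested data is missing. Most of its theory concerns the \emph{well-designed} queries of P\'erez, Arenas and Gutierrez~\cite{PAG}. Those built from AND and OPTIONAL can be written as \emph{pattern trees}~\cite{LPPS}, whose nodes are conjunctive queries (CQs) and whose edges record the nesting of the optional parts. We ask for which classes of such trees evaluation is fixed-parameter tractable, with the size of the query as the parameter.

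For CQs of bounded arity, this question was answered in two steps. Grohe, Schwentick and Segoufin~\cite{GSS} showed that treewidth governs queries without self-joins, that is, without repeated relation symbols. Grohe~\cite{Grohe} then showed that the treewidth of the core governs all CQs. For pattern trees without projection, classifications that allow self-joins are due to Mengel and Skritek~\cite{MS17} and to Romero~\cite{Romero}, who also treats UNION.

With projection, only the first step has been taken. Sufficient conditions for tractability appear in~\cite{KPS,BKPS}. Mengel and Skritek~\cite{MS17,MS21} gave a characterization for \emph{simple} trees, which have no self-joins at all. They left the general case open and named the lack of a suitable notion of core as the obstacle~\cite[Section~6]{MS17}. The result one would hope for is an analogue of Grohe's theorem: a computable width measure on all well-designed trees such that bounded width gives tractability and unbounded width gives hardness.

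We prove this statement for a class of trees that contains all simple trees and all CQs. We also prove that it is false in general, unless $\FPT=\W1$.

\medskip\noindent
\textbf{Results and organisation.}
Section~\ref{sec:prelim} fixes notation. The remaining sections contain the following.
\begin{itemize}
\item \emph{A notion of core for pattern trees.} Section~\ref{sec:core} introduces separated trees. From such a tree we compute finitely many \emph{core tests}. Evaluating the tree amounts to running these tests, and the self-join-free version of each test reduces back to evaluating the tree.

\item \emph{A complete classification of separated trees.} Section~\ref{sec:sep} derives a trichotomy between $\FPT$, equivalence to the clique problem, and $\W2$-hardness (Theorem~\ref{thm:main}). For simple trees it also yields a correction: condition~(c) as formulated in~\cite{MS17} is stronger than necessary (Example~\ref{ex:correction}).

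\item \emph{No classification once nodes share symbols.} Section~\ref{sec:shared} shows that every nontrivial problem in $\Atwo$ is equivalent to the evaluation problem of a class of well-designed trees (Theorem~\ref{thm:universal}). Two nodes suffice under Turing reductions and three under many-one reductions. This excludes both a dichotomy and a computable width measure (Corollary~\ref{cor:no}).
\end{itemize}
Section~\ref{sec:concl} restates the results for SPARQL and lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\textbf{Atoms and databases.}
A database $D$ is a finite set of facts, and $\dom(D)$ is the set of their elements. A homomorphism from a set $A$ of atoms to $D$ is a map $\var(A)\to\dom(D)$ that sends every atom to a fact. When convenient, we regard variables as elements and conversely. The Gaifman graph of $A$ joins two variables if they occur in a common atom.

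\smallskip\noindent
\textbf{Pattern trees.}
A \emph{well-designed pattern tree} (wdPT) $p=(T,\lambda,\calX)$ consists of a rooted tree $T$, a finite set $\lambda(t)$ of atoms for each node $t$, and a set $\calX$ of free variables. The nodes containing any given variable must be connected in $T$. A \emph{subtree} $U$ always contains the root. We write $\lambda(U)$ and $\var(U)$ for its atoms and variables, and $\ch(U)$ for the nodes outside $U$ whose parent is in $U$.

A variable of $t$ is \emph{inherited} if it occurs in the parent of $t$, and \emph{new} otherwise. Each variable is new at exactly one node. A set $S\subseteq\lambda(t)$ is \emph{connected} if it cannot be split into two nonempty parts that have no new variable in common. The maximal nonempty connected sets are the \emph{blocks} of $t$. They correspond to the interface components of~\cite{KPS,MS17}. A wdPT is \emph{simple} if every relation symbol occurs in it only once.

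\smallskip\noindent
\textbf{Semantics.}
Let $S\subseteq\lambda(t)$, and let $\nu$ be a map defined at least on the inherited variables of $S$. We say that $S$ \emph{holds at $\nu$} in $D$ if some homomorphism $S\to D$ agrees with $\nu$ on these variables. We call its image a \emph{witness}. Otherwise $S$ \emph{fails at $\nu$}. An inclusion-minimal failing set is nonempty and connected.

A \emph{run} on $D$ is a pair $(U,h)$ of a subtree and a homomorphism $h\colon\lambda(U)\to D$ such that $\lambda(t)$ fails at $h$ for every $t\in\ch(U)$. Its \emph{answer} is $h|_\calX$, and $p(D)$ is the set of all answers.

A node other than the root is \emph{silent} if none of its new variables is free. Deleting a silent leaf does not change $p(D)$. We therefore assume that \emph{no leaf is silent}.

\smallskip\noindent
\textbf{Parameterized complexity.}
See~\cite{FG06} for background. For a class $\calP$ of wdPTs, $\Eval\calP$ asks whether $\mu\in p(D)$, given $p\in\calP$, a database $D$ and a mapping $\mu$. The parameter is $|p|$. Reductions are many-one fpt-reductions unless we say otherwise. We use the following known facts.
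\begin{itemize}
\item[(F1)] The homomorphism problem, parameterized by the size of its left-hand side, is in $\W1$. It is solvable in polynomial time if that side has bounded treewidth. The clique problem is $\W1$-complete, and the dominating set problem is $\W2$-complete~\cite{FG06}.
\item[(F2)] A \emph{binary CSP} on a graph $G$ consists of a nonempty finite set of values and a binary constraint for each edge. If $G$ ranges over a recursively enumerable class of unbounded treewidth, then satisfiability, parameterized by $|G|$, is $\W1$-hard~\cite{GSS,Grohe}.
\item[(F3)] A $\Sigma_2$-sentence has quantifier prefix $\exists^*\forall^*$, and a $\Pi_2$-sentence has prefix $\forall^*\exists^*$. The class $\Atwo$ consists of the problems that reduce to model checking for $\Sigma_2$-sentences, parameterized by the sentence. This problem remains $\Atwo$-complete on graphs~\cite{FG01,FG06}.
\item[(F4)] If $\FPT\neq\W1$, then some problem in $\W1$ is neither in $\FPT$ nor $\W1$-hard~\cite{DF}.
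\end{itemize}

\section{Core Tests}\label{sec:core}

\begin{definition}[Separated trees]
A wdPT is \emph{separated} if it satisfies two conditions.
\begin{itemize}
\item[(S1)] No relation symbol occurs in two different nodes.
\item[(S2)] In a silent node, any two atoms with the same symbol have new variables in the same argument positions. We call these the \emph{new positions} of the symbol.
\end{itemize}
\end{definition}

Self-joins are thus unrestricted in the root and in every node with a new free variable. A tree of height at most one has no silent node, so only (S1) matters for it. Even for such trees, taking cores node by node is not enough.

\begin{example}
For $k\ge2$, take the root $\{V(y_1),\dots,V(y_k)\}$ with one child
\[\{E(y_1,y_2),E(y_1,x),\dots,E(y_k,x)\},\]
and let $\calX=\{x\}$. With its inherited variables fixed, the child is a core, and it has a block with $k$ inherited variables. For simple trees such blocks cause hardness. Here, however, the empty mapping is an answer exactly if $V^2\not\subseteq E$. Indeed, if $V^2\subseteq E$, then any element of $V$ is a value for $x$.
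\end{example}

We therefore minimize databases on which an answer is obtained, and read simpler queries off the minimal ones. These queries have the following form.

\begin{definition}[Test]
A \emph{test} $\tau=(C,(P_s)_{s\in F},\eta)$ consists of sets $C$ and $P_s$ of atoms and a map $\eta\colon X\to\var(C)$ with $X\subseteq\calX$. The variables in $\eta(X)$ are \emph{fixed}, the other variables of $C$ are \emph{global}, and the variables outside $C$ are \emph{local}. A pair $(D,\mu)$ \emph{passes} $\tau$ if there is a homomorphism $g\colon C\to D$ with $g\eta=\mu$ such that, for each $s$, no homomorphism $P_s\to D$ agrees with $g$.
\end{definition}

For the rest of this section, let $p$ be separated. Given a subtree $U$, put
\[X=\var(U)\cap\calX,\qquad F=\ch(U),\]
and let $U_0$ be the smallest subtree in which all of $X$ occurs. All nodes of $U\setminus U_0$ are silent.

Let $\bar S=(S_s)_{s\in F}$ with $S_s\subseteq\lambda(s)$. The \emph{live} blocks are defined inductively: a block of a node in $U\setminus U_0$ is live if one of its new variables occurs in some $S_s$ or in a block already known to be live. Let $A(U,\bar S)$ be the union of $\lambda(U_0)$ and the live blocks. It contains all inherited variables of every $S_s$. The other blocks need not be checked.

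\begin{lemma}\label{lem:live}
If $g\colon A(U,\bar S)\to D$ is a homomorphism at which every $S_s$ fails, then $g|_X\in p(D)$.
\end{lemma}
\begin{proof}
We grow a pair $(U',h)$ such that $h$ agrees with $g$ where both are defined. Start with $U_0$ and the restriction of $g$. While some $t\in\ch(U')\cap U$ holds at $h$, add $t$. Extend $h$ by $g$ on the live blocks of $t$ and by a witness on the others. Different blocks share no new variable, so $h$ remains a homomorphism. A new variable of a block that is not live does not occur in $A(U,\bar S)$, so $h$ still agrees with $g$.

At the end, the children of $U'$ inside $U$ fail. Any other child $s$ lies in $F$ and fails because $S_s$ does. Hence $(U',h)$ is a run with answer $g|_X$.
\end{proof}

Call a symbol or fact \emph{positive} if the symbol occurs in $U$, and \emph{negative} if it occurs in a node of $F$. By (S1), no symbol is both. Runs whose subtree is contained in $U$ depend only on positive and negative facts. Let $\pos(D)$ be the set of elements of the positive facts of $D$.

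\begin{definition}[Models and morphisms]
A \emph{$U$-model} is a pair $(D,\mu)$ such that $D$ has only positive and negative facts, $\mu$ is the answer of a run with subtree $U$, and $\mu$ is not the answer of a run with a subtree $U'\subsetneq U$.

A \emph{morphism} $(D,\mu)\to(D',\mu')$ is a map $f\colon\pos(D)\to\pos(D')$ such that
\begin{itemize}
\item[(M1)] $f$ preserves positive facts and $f\mu=\mu'$;
\item[(M2)] for all $s\in F$, all $S\subseteq\lambda(s)$ and all maps $\nu$ from the inherited variables of $s$ to $\pos(D)$: if $S$ fails at $\nu$ in $D$, then $S$ fails at $f\nu$ in $D'$.
\end{itemize}
A $U$-model $\bM$ is \emph{minimal} if every morphism $\pi\colon\bM'\to\bM$ from a $U$-model has a \emph{section}, that is, a morphism $\iota\colon\bM\to\bM'$ with $\pi\iota=\id$.
\end{definition}

Morphisms compose, and a morphism $f$ sends a run $(U,h)$ to the run $(U,fh)$.

\begin{lemma}\label{lem:minimal}
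From $p$ and $U$ one can compute a finite set $\calM_U$ of minimal $U$-models such that every $U$-model receives a morphism from a member of $\calM_U$.
\end{lemma}
\begin{proof}
\emph{Small models.} Let $(D,\mu)$ be a $U$-model and $(U,h)$ a run with answer $\mu$. We select a subset $D'\subseteq D$ in three stages.
\begin{enumerate}
\item Select $h(\lambda(U))$.
\item Visit the nodes $t\in U\setminus U_0$ top-down. For each map from the inherited variables of $t$ to the elements selected before this visit, select one witness if $\lambda(t)$ holds at that map in $D$.
\item For each $s\in F$, each $S\subseteq\lambda(s)$ and each map from the inherited variables of $s$ to the elements selected in stages 1 and~2, select one witness if $S$ holds at that map in $D$.
\end{enumerate}
The number of selected facts is bounded by a computable function $n(p)$. The pair $(U,h)$ is a run on $D'$, and by stage~3 the inclusion satisfies (M2).

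Let $(U',h')$ be a run on $D'$ with answer $\mu$ and $U'\subseteq U$. Then $U_0\subseteq U'$. Consider a child $t\in U$ of $U'$. By (S1), all facts of $D'$ with a symbol from the parent of $t$ were selected before $t$ was visited. Stage~2 therefore shows that $\lambda(t)$ fails at $h'$ in $D$ as well. Children in $F$ fail in $D$ by stage~3. So $(U',h')$ is a run on $D$, and $U'=U$. Hence $(D',\mu)$ is a $U$-model with a morphism to $(D,\mu)$.

\emph{Choice of $\calM_U$.} Call a $U$-model \emph{small} if it has at most $n(p)$ facts. Up to isomorphism there are finitely many, and we can compute them and their preorder by existence of morphisms. From each minimal equivalence class of this preorder, put into $\calM_U$ a member with $|\pos(D)|$ least. Every $U$-model then receives a morphism from a member of $\calM_U$.

\emph{Endomorphisms are permutations.} Let $f$ be an endomorphism of $\bM=(D,\mu)\in\calM_U$. Some positive power $e$ of $f$ is idempotent. Obtain $D_e$ from $D$ by deleting the positive facts that have an element outside the image of $e$. Then $\pos(D_e)$ is this image, and both $e$ and the inclusion satisfy (M1) and (M2). In particular, $D_e$ has a run with subtree $U$ and answer $\mu$.

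If $t\in U$ and $\lambda(t)$ holds in $D$ at a map into $\pos(D_e)$, then applying $e$ to a witness shows that it holds there in $D_e$. So every run on $D_e$ with a subtree of $U$ is a run on $D$. Thus $(D_e,\mu)$ is a small $U$-model equivalent to $\bM$. By the choice of $\bM$, the map $e$ is surjective, and so $f$ is a permutation.

\emph{Sections.} Let $\pi\colon\bM'\to\bM$ be a morphism. Some small model maps to $\bM'$, hence to $\bM$, and is therefore equivalent to $\bM$. This gives a morphism $j\colon\bM\to\bM'$. If the permutation $\pi j$ has order $m$, then $j(\pi j)^{m-1}$ is a section of $\pi$.
\end{proof}

\begin{definition}[Core tests]\label{def:core}
Choose a subtree $U$, a model $(D,\mu)\in\calM_U$, and a run $(U,h)$ on $D$ with answer $\mu$. For each $s\in F$, choose an inclusion-minimal set $S_s\subseteq\lambda(s)$ that fails at $h$. Put
\[C=h(A(U,\bar S)),\qquad P_s=h(S_s),\qquad \eta=\mu .\]
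Here $h$ leaves the new variables of $s$ unchanged, and we assume that they are not elements of $D$. The tests obtained from all such choices are the \emph{core tests} of $p$.
\end{definition}

There are finitely many core tests, and they are computable from $p$. The sets $C$ and $P_s$ of a core test use pairwise disjoint sets of symbols. Since $S_s$ is nonempty and connected, each $P_s$ has the following property.
\begin{itemize}
\item[$(\dagger)$] Either $P_s$ is a single atom without local variables, or it is nonempty, each of its atoms has a local variable, and its atoms are connected through shared local variables.
\end{itemize}

\begin{lemma}\label{lem:cover}
We have $\mu'\in p(D')$ if and only if $(D',\mu')$ passes some core test of $p$.
\end{lemma}
\begin{proof}
If $g$ shows that a core test is passed, apply Lemma~\ref{lem:live} to $gh$. Conversely, take a run with answer $\mu'$ whose subtree $U$ is inclusion-minimal. The positive and negative facts of $D'$ form a $U$-model with $\mu'$. It receives a morphism $f$ from some $\bM\in\calM_U$. By (M1) and (M2), $f$ shows that every core test obtained from $\bM$ is passed, and there is at least one such test.
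\end{proof}

We next show that a core test can simulate its self-join-free version. For an atom $\alpha$ of a core test $\tau$, let $v(\alpha)$ be its set of global and local variables. A \emph{constraint system} for $\tau$ consists of a nonempty finite set $W$ and a set $Q_\alpha\subseteq W^{v(\alpha)}$ for every atom $\alpha$ of $\tau$. A \emph{solution} is a map $a$ from the global variables to $W$ such that
\begin{itemize}
\item $a$ satisfies $Q_\alpha$ for all $\alpha\in C$, and
\item for each $s\in F$, no extension of $a$ to the local variables satisfies $Q_\alpha$ for all $\alpha\in P_s$.
\end{itemize}
As in Grohe's proof for CQs~\cite{Grohe}, we build a database that projects onto a minimal object. We must also rule out runs with other subtrees, and prevent the facts added for $P_s$ from forming unintended witnesses.

\begin{lemma}\label{lem:lift}
Let $p$ have arity at most $r$, and let $\tau$ be a core test of $p$. From a constraint system for $\tau$ one can compute $(\hat D,\hat\mu)$ such that $\hat\mu\in p(\hat D)$ if and only if the system has a solution. This takes time $f(|p|)\cdot|W|^{O(r)}$ for a computable function $f$.
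\end{lemma}
\begin{proof}
We use the notation of Definition~\ref{def:core}. Assume that $W$, $\{*\}$ and $\var(C)$ are disjoint, and fix $w_0\in W$.

\emph{Construction.} The elements of $\hat D$ are pairs $(d,w)$, and we call $w$ the \emph{tag}. Either $d\in\dom(D)$ and $w\in W\cup\{*\}$, or $d$ is a local variable and $w\in W\cup\var(C)$. Let $\pi(d,w)=d$. A \emph{lift} of a fact or atom $\alpha$ is a fact over these pairs whose image under $\pi$ is $\alpha$. We distinguish three kinds of lifts.
\begin{itemize}
\item A lift of an atom $\alpha$ of $\tau$ is \emph{legal} if, for some $q\in Q_\alpha$, it tags every $d\in v(\alpha)$ with $q(d)$ and every fixed variable with $w_0$.
\item A lift with a symbol from $U\setminus U_0$ is a \emph{default} if all its new positions have tag $*$. This is vacuously true if the symbol has no new position.
\item Let $d$ be a non-local variable of $P_s$. A lift of an atom of $P_s$ is a \emph{$d$-alarm} if all its local variables have tag $d$ and all occurrences of $d$ in it have tag $*$.
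\end{itemize}
The database $\hat D$ consists of
\begin{enumerate}
\item all legal lifts and all alarms;
\item all lifts of negative facts of $D$;
\item all default lifts of facts of $D$;
\item all facts over the pairs whose symbol belongs to a node outside $U\cup F$.
\end{enumerate}
Put $\hat\mu(x)=(\mu(x),w_0)$ for $x\in X$. The time bound is clear.

\emph{From a solution to an answer.} Let $a$ be a solution. Put $g(d)=(d,a(d))$ for global $d$ and $g(d)=(d,w_0)$ for fixed $d$. Then $g$ maps $C$ to legal lifts, and $g\mu=\hat\mu$. By Lemma~\ref{lem:cover}, it suffices to show that no homomorphism $g'\colon P_s\to\hat D$ agrees with $g$.

Suppose that $g'$ exists. Then $e=\pi g'$ maps $P_s$ to $D\cup P_s$ and fixes the non-local variables. By minimality of $S_s$, for every $P'\subsetneq P_s$ there is a homomorphism $D\cup P'\to D$ that fixes $\dom(D)$. As $S_s$ fails at $h$, this has two consequences: no atom of $P_s$ lies in $D$, and $e(P_s)$ contains all of $P_s$. By counting, $e(P_s)=P_s$, so $e$ is an automorphism of $P_s$. Replacing $g'$ by $g'e^{-1}$, we may assume $\pi g'=\id$.

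Now $g'(\alpha)$ is a legal lift or an alarm for each $\alpha\in P_s$. If one of these facts is a $d$-alarm, then by $(\dagger)$ all of them are, because the tag $d$ passes along shared local variables. Some atom of $P_s$ contains $d$, so $g(d)$ would have tag $*$, which is false. Hence all are legal. The tags of $g'$ then extend $a$ and satisfy all constraints of $P_s$, a contradiction.

\emph{From an answer to a section.} Suppose that $\hat\mu\in p(\hat D)$, and let $(U',h')$ be any run with answer $\hat\mu$. Then $U_0\subseteq U'$. If $U'$ contained some $s\in F$, then by item~4 it would contain all descendants of $s$, and thus a leaf of $T$ outside $U$. That leaf has a new free variable, which is not in $X$. Hence $U'\subseteq U$.

The map $\pi$ sends positive facts to facts of $D$. Let $\nu$ be a map into $\pos(\hat D)$. If $s\in F$ and $S\subseteq\lambda(s)$ holds at $\pi\nu$ in $D$, then $S$ holds at $\nu$ in $\hat D$ by item~2. If $t\in U\setminus U_0$ and $\lambda(t)$ holds at $\pi\nu$ in $D$, give the values of all new variables the tag $*$. By (S2) the resulting facts are defaults, so $\lambda(t)$ holds at $\nu$ in $\hat D$ by item~3. It follows that $(U',\pi h')$ is a run on $D$ with answer $\mu$. Since $(D,\mu)$ is a $U$-model, $U'=U$.

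Thus the positive and negative facts of $\hat D$ form a $U$-model with $\hat\mu$, and $\pi$ is a morphism from it to $(D,\mu)$. By minimality, $\pi$ has a section $\iota$. Write $\iota(d)=(d,a(d))$. By (M1), $a(d)=w_0$ for fixed $d$.

\emph{From the section to a solution.} By (M2), no homomorphism $P_s\to\hat D$ agrees with $\iota$. Hence $a(d)\neq *$ for every non-local variable $d$ of $P_s$. Otherwise, tagging all local variables with $d$ would map $P_s$ to $d$-alarms.

We claim that $\iota(\alpha)$ is legal for all $\alpha\in C$. For symbols from $U_0$, all facts of $\hat D$ are legal lifts. For a live block $B$ we use induction on the definition of liveness. Some new variable $z$ of $B$ occurs in a set $S_s$ or in a block already treated, so $a(h(z))\neq *$. If $\beta\in B$ contains $z$, then $\iota h(\beta)$ is not a default. It is therefore legal, and none of its tags is $*$. Since $B$ is connected through new variables, this argument reaches every atom of $B$. The claim follows.

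So $a$ maps the global variables to $W$ and satisfies the constraints of $C$. An extension satisfying the constraints of some $P_s$ would map $P_s$ to legal lifts in agreement with $\iota$, which is impossible. Thus $a$ is a solution.
\end{proof}

\section{Separated Pattern Trees}\label{sec:sep}

Throughout this section, $\calP$ is a decidable class of separated wdPTs of arity at most some constant $r$. Lemma~\ref{lem:lift} has removed the self-joins, so the remaining reductions and the algorithm follow those for simple trees in~\cite{KPS,MS17}.

Let $\tau$ be a test. Write $K_s$ for the set of global variables of $P_s$. The \emph{local graph} of $P_s$ is its Gaifman graph restricted to the local variables. The \emph{global graph} of $\tau$ has the global variables as vertices. It joins two of them if they occur in a common atom of $C$ or in a common set $K_s$.

\cond{A}{The local graphs in the core tests of the trees in $\calP$ have bounded treewidth.}

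\begin{lemma}\label{lem:A}
If \textup{(A)} fails, then $\Eval\calP$ is $\coW$-hard.
\end{lemma}
\begin{proof}
The local graphs form a recursively enumerable class, so (F2) applies. Given a binary CSP with values $W$ on one of them, search for $p\in\calP$, a core test and an index $s$ with this local graph. The time for the search depends only on the graph.

For $\alpha\in C$, let $Q_\alpha$ contain all assignments. For $\alpha\in P_{s'}$ with $s'\neq s$, let it be empty. For $\alpha\in P_s$, let it contain the assignments that satisfy the CSP constraints between the local variables of $\alpha$. This system has a solution exactly if the CSP is unsatisfiable. Apply Lemma~\ref{lem:lift}.
\end{proof}

\cond{B}{The sets $K_s$ in the core tests of the trees in $\calP$ have bounded size.}

The next reduction uses dominating sets, as Dell, Roth and Wellnitz~\cite{DRW} do for counting answers to CQs.

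\begin{lemma}\label{lem:B}
If \textup{(B)} fails, then $\Eval\calP$ is $\W2$-hard.
\end{lemma}
\begin{proof}
Given a nonempty graph $G$ and $k\ge1$, search for $p\in\calP$, a core test and an index $s$ with $|K_s|>\max(k,r)$. Then $P_s$ is not a single atom, so the second case of $(\dagger)$ holds. Pick distinct $y_1,\dots,y_k\in K_s$ and let $W=V(G)$. Define $Q_\alpha$ for $\alpha\notin P_s$ as in Lemma~\ref{lem:A}.

For $\alpha\in P_s$, require that all local variables of $\alpha$ take one value $u$, and that every $y_i$ in $\alpha$ takes a value neither equal nor adjacent to $u$. By $(\dagger)$, a map $a$ has an extension satisfying the constraints of $P_s$ exactly if some vertex is not dominated by $\{a(y_1),\dots,a(y_k)\}$. So there is a solution exactly if $G$ has a dominating set of size at most $k$. Apply Lemma~\ref{lem:lift}.
\end{proof}

\cond{C}{The global graphs of the core tests of the trees in $\calP$ have bounded treewidth.}

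Each $K_s$ is a clique of the global graph, so (C) implies (B).

\begin{lemma}\label{lem:C}
If \textup{(B)} holds and \textup{(C)} fails, then $\Eval\calP$ is $\W1$-hard.
\end{lemma}
\begin{proof}
We use (F2) again. Given a binary CSP with values $W_0$ on a global graph, find a tree and a core test with this graph. Let $N_s$ be the set of maps $K_s\to W_0$ that violate a constraint inside $K_s$. By (B), it has polynomial size. Let $W$ be the disjoint union of $W_0$ and the sets $N_s$.

For $\alpha\in C$, let $Q_\alpha$ contain the maps $v(\alpha)\to W_0$ that satisfy the constraints inside $v(\alpha)$. For $\alpha\in P_s$, let $Q_\alpha$ contain one assignment for each $b\in N_s$. It gives the value $b$ to each local variable and the value $b(y)$ to each global variable $y$. By $(\dagger)$, a map $a$ into $W_0$ has an extension satisfying the constraints of $P_s$ exactly if $a|_{K_s}\in N_s$. The solutions are thus the satisfying assignments of the CSP. Apply Lemma~\ref{lem:lift}.
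\end{proof}

\begin{lemma}\label{lem:alg}
If \textup{(B)} holds, then $\Eval\calP$ has an fpt Turing reduction to the clique problem. If \textup{(A)} and \textup{(C)} hold, then it is in $\FPT$.
\end{lemma}
\begin{proof}
Given $(p,D,\mu)$, compute the core tests. By Lemma~\ref{lem:cover}, it suffices to decide for each whether it is passed. The equation $g\eta=\mu$ either cannot be met or determines the values of the fixed variables. Substitute these values.

For each $s$, compute the relation of those maps $K_s\to\dom(D)$ that do not extend to a homomorphism of $P_s$. By (B), this takes polynomially many homomorphism tests, each on the local graph of $P_s$. Add to $C$ one atom on $K_s$ for each of these relations. One further homomorphism test, on the global graph, gives the result. Both claims follow from (F1).
\end{proof}

Lemmas \ref{lem:A}--\ref{lem:alg} together give the classification.

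\begin{theorem}\label{thm:main}
Let $\calP$ be a decidable class of separated wdPTs of bounded arity.
\begin{enumerate}
\item If \textup{(A)} and \textup{(C)} hold, then $\Eval\calP$ is in $\FPT$.
\item If \textup{(B)} holds but \textup{(A)} or \textup{(C)} fails, then $\Eval\calP$ is $\coW$-hard or $\W1$-hard, respectively, and is equivalent to the clique problem under fpt Turing reductions.
\item If \textup{(B)} fails, then $\Eval\calP$ is $\W2$-hard.
\end{enumerate}
In particular, let $\omega(p)$ be the largest treewidth of a local or global graph of a core test of $p$. Then $\omega$ is computable and, unless $\FPT=\W1$, the problem $\Eval\calP$ is in $\FPT$ if and only if $\omega$ is bounded on $\calP$.
\end{theorem}

For simple trees the conditions can be read off the syntax. A \emph{plain test} is a test $(A(U,\bar S),\bar S,\id_X)$ in which each $S_s$ is a block of $s$.

\begin{corollary}\label{cor:simple}
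For simple wdPTs, Theorem~\ref{thm:main} also holds with plain tests in place of core tests.
\end{corollary}
\begin{proof}
A node fails exactly if one of its blocks fails. With Lemma~\ref{lem:live}, this shows that Lemma~\ref{lem:cover} holds for plain tests, which gives the upper bounds. For the lower bounds, we show that each plain test is a core test up to renaming.

Given $U$ and $\bar S$, let $D$ consist of $\lambda(U)$ and, for each $s\in F$ and each $S\subseteq\lambda(s)$ with $S_s\not\subseteq S$, a copy of $S$ with fresh elements for its new variables. By simplicity, the identity is the only homomorphism $\lambda(U')\to D$ for $U'\subseteq U$. A witness for the connected set $S_s$ would lie within one copy, and every copy lacks one of its symbols. So $S\subseteq\lambda(s)$ fails at the identity exactly if $S\supseteq S_s$. Hence $(D,\id_X)$ is a $U$-model.

Take a morphism $f$ to it from some $\bM\in\calM_U$, and a core test of $\bM$ given by $h$ and $\bar S'$. Then $fh=\id$, so $h$ is injective. By (M2), $S'_s$ contains the block $S_s$. Being connected, it equals $S_s$.
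\end{proof}

For plain tests, (A) and (B) correspond to conditions (a) and (b) of~\cite[Section~5]{MS17}. Condition (c) there uses all of $\lambda(U)$, where (C) uses only $A(U,\bar S)$. This makes a difference.

\begin{example}\label{ex:correction}
Let the root of $p_k$ have one unary atom, with its own symbol, for each of the variables $y_1,\dots,y_k$ and $w_{ij}$, where $i<j$. For each $i<j$, the root has a child $t_{ij}$, which in turn has a child $s_{ij}$:
\[\lambda(t_{ij})=\{E_{ij}(y_i,w_{ij}),\,V_{ij}(y_j,u_{ij})\},\qquad
\lambda(s_{ij})=\{R_{ij}(w_{ij},x_{ij}),\,R'_{ij}(y_j,x_{ij})\}.\]
The free variables are the $x_{ij}$. These trees are simple. For the subtree formed by the root and all $t_{ij}$, the graph in condition~(c) contains every path $y_i,w_{ij},y_j$. Its treewidth is at least $k-1$.

In a plain test, however, the edge $w_{ij}y_j$ arises only if $s_{ij}\in F$. In that case $t_{ij}\notin U_0$, and the atom $E_{ij}(y_i,w_{ij})$ is not live. So each $w_{ij}$ has degree at most one, all global graphs are forests, and evaluation is in $\FPT$. Unless $\FPT=\W1$, condition~(c) as formulated in~\cite{MS17} is therefore not necessary. Its hardness proof overlooks the runs in which a silent node fails.
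\end{example}

\section{Pattern Trees with Shared Relation Symbols}\label{sec:shared}

We now drop (S1). We first show that two nodes can simulate any $\Sigma_2$-sentence, and then that $\Sigma_2$-sentences can simulate any problem in $\Atwo$. In both steps, the simulation must not become harder on unintended inputs. Structures in this section are finite and nonempty.

The first step uses Boolean-valued structures with the mixing property, a tool from set theory~\cite{Bell}. McKenzie~\cite{McK} used a related idea to express first-order sentences by identities.

\begin{lemma}\label{lem:sigma}
For every finite relational signature $\sigma$ there is a finite binary signature with the following property. From a $\Sigma_2$-sentence $\phi$ over $\sigma$ one can compute wdPTs $p_\phi$ and $p'_\phi$ over it, consisting of a root with one and two children, respectively, such that:
\begin{enumerate}
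\item From a $\sigma$-structure $\bA$ one can compute in polynomial time a database $D_\bA$ such that $\bA\models\phi$, $\emptyset\in p_\phi(D_\bA)$ and $\emptyset\in p'_\phi(D_\bA)$ are equivalent.
\item Given $\phi$, $D$ and $\mu$, a polynomial-time algorithm either decides whether $\mu\in p_\phi(D)$, or outputs $\sigma$-structures $\bA_1,\dots,\bA_m$ such that $\mu\in p_\phi(D)$ if and only if some $\bA_i$ satisfies $\phi$. The same holds for $p'_\phi$ with $m=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to use a fixed signature of any arity. Indeed, replace each atom $R(v_1,\dots,v_k)$ by $R_1(u,v_1),\dots,R_k(u,v_k)$, where $u$ is fresh and not free. The new tree on a binary database has the same answers as the old tree on the relations defined by $\exists u\bigwedge_iR_i(u,v_i)$. These relations are computable in polynomial time. Every database arises in this way, using one fresh element $u$ per fact.

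We use unary symbols $\rel{El},\rel{Bool},\rel{Zero},\rel{One},\rel{Out}$, binary symbols $\approx$ and $\rel{Not}$, and a ternary symbol $\rel{Or}$. For each $k$-ary $R\in\sigma\cup\{=\}$ we add a $(k+1)$-ary symbol $\rel{Val}_R$.

\emph{The rules.} A \emph{rule} is a sentence $\forall\bar u\,(\text{body}\to\exists\bar v\ \text{head})$, where body and head are conjunctions of atoms and $\bar u$ lists the variables of the body. The following statements form a finite set of rules.
\begin{itemize}
\item[(R1)] The last argument of $\rel{Val}_R$ and all arguments of $\rel{Zero},\rel{One},\approx,\rel{Not},\rel{Or}$ lie in $\rel{Bool}$. We call these arguments Boolean. The other arguments of $\rel{Val}_R$ lie in $\rel{El}$. The relation $\approx$ is an equivalence on $\rel{Bool}$, and Boolean arguments can be replaced by equivalent ones. In $\rel{Zero},\rel{One},\rel{Not},\rel{Or}$ and $\rel{Val}_R$, the last argument exists and is unique up to $\approx$, for all other arguments of the proper sorts.
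\end{itemize}
Under (R1), the set $\mathbb B=\rel{Bool}/{\approx}$ carries operations $0,1,\neg,\vee$. Every quantifier-free $\sigma$-formula $\theta$ then has a value $\val{\theta(\bar d)}\in\mathbb B$ at each tuple $\bar d$ over $\rel{El}$. An equation between terms in these operations and values can be written as a head, with one existential variable per subterm. So the following are also finitely many rules, with only $\rel{El}$- and $\rel{Bool}$-atoms in their bodies.
\begin{itemize}
\item[(R2)] $\mathbb B$ satisfies the identities that define Boolean algebras.
\item[(R3)] The formulas expressing reflexivity, symmetry and transitivity of $=$, and substitution of equals in each $R\in\sigma$, have value $1$ at all tuples.
\item[(R4)] For all $b\in\rel{Bool}$ and $d,d'\in\rel{El}$ there is $z\in\rel{El}$ with $b\le\val{z=d}$ and $\neg b\le\val{z=d'}$.
\end{itemize}
Let $\Gamma$ be the set of rules (R1)--(R4). It depends only on $\sigma$. Write $\neg\phi$ as $\forall\bar y\,\exists\bar z\,\theta$, and let $\gamma_\phi$ be the rule
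\[\forall b\in\rel{Bool}\ \ \forall\bar y\in\rel{El}\ \ \exists\bar z\in\rel{El}:\quad b\vee\val{\theta(\bar y,\bar z)}=1 .\]

\emph{Meaning of $\gamma_\phi$.} Let $D\models\Gamma$ with $\rel{El}\neq\emptyset$. For each minimal nonzero element $u$ of the finite algebra $\mathbb B$, define a structure $\bA_u$. Its universe is $\rel{El}$ modulo the relation $d\sim_u d'$ given by $u\le\val{d=d'}$. The atom $R(\bar d)$ is true in it if $u\le\val{R(\bar d)}$. This is well defined by (R3). By induction on formulas, $\bA_u\models\theta(\bar d)$ exactly if $u\le\val{\theta(\bar d)}$. We claim that
\begin{equation}\label{eq:stalk}
D\not\models\gamma_\phi\quad\Longleftrightarrow\quad\bA_u\models\phi\text{ for some }u.
\end{equation}
If $D\models\gamma_\phi$, then taking $b=0$ shows that every $\bA_u$ satisfies $\neg\phi$. Conversely, suppose that they all do, and fix $\bar y$. Choose a witness $\bar z_u$ in each $\bA_u$. Applying (R4) with $b=u$ for one $u$ after another, coordinate by coordinate, gives a tuple $\bar z$ with $\bar z\sim_u\bar z_u$ for all $u$. Then $\val{\theta(\bar y,\bar z)}$ lies above every $u$, so it equals $1$. If $|\mathbb B|=1$, both sides of~\eqref{eq:stalk} are false.

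\emph{The trees.} Let $A_0$ be the following database, read as a set of atoms. It has $\rel{El}=\{o\}$, the relation $\approx$ is the identity on $\rel{Bool}$, and $\rel{Bool}$ with its operations is the free Boolean algebra on generators $b_R$ for $R\in\sigma\cup\{=\}$. Its remaining facts are $\rel{Val}_R(o,\dots,o,b_R)$. The body and head of $\gamma_\phi$ together have a homomorphism to $A_0$: send $\bar y$ and $\bar z$ to $o$, send $b$ to $1$, and send every subterm to its value. This is the purpose of the variable $b$.

Give $A_0$ and the rules of $\Gamma\cup\{\gamma_\phi\}$ pairwise disjoint variables. Let $B$ be the union of $A_0$ and all bodies, and let $H$ be the union of all heads.
\begin{itemize}
\item The tree $p_\phi$ has root $B$ and child $H\cup\{\rel{Out}(x)\}$. Its only free variable is $x$.
\item The tree $p'_\phi$ has root $B\cup\{\rel{Bool}(c)\}$ and the children $H_0\cup\{\rel{Zero}(c),\rel{Out}(x_0)\}$ and $H_1\cup\{\rel{One}(c),\rel{Out}(x_1)\}$. Here $H_0,H_1$ are copies of $H$ with disjoint new variables. Its free variables are $x_0,x_1$.
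\end{itemize}
The variables $x,c,x_0,x_1$ are fresh, and both trees are well-designed. Whether $B$ or $B\cup H$ maps to a given database can be decided in polynomial time. Indeed, the atoms of $\gamma_\phi$ map to $A_0$ and can be ignored, and the remaining atoms depend only on $\sigma$.

\emph{Nonempty mappings.} A mapping with domain $\{x\}$ lies in $p_\phi(D)$ exactly if its value is in $\rel{Out}$ and $B\cup H$ maps to $D$. A mapping $\mu$ with nonempty domain in $\{x_0,x_1\}$ lies in $p'_\phi(D)$ exactly if three things hold: its values are in $\rel{Out}$; the set $B\cup H$ maps to $D$; and some $c\in\rel{Bool}$ satisfies
\[\rel{Zero}(c)\Leftrightarrow x_0\in\dom(\mu),\qquad\rel{One}(c)\Leftrightarrow x_1\in\dom(\mu).\]
All of this is decidable in polynomial time, and no other nonempty mapping is an answer.

\emph{The empty mapping.} Since the rules have disjoint variables, $\emptyset\in p_\phi(D)$ exactly if $B$ maps to $D$ and, in addition, $\rel{Out}$ is empty or some rule of $\Gamma\cup\{\gamma_\phi\}$ is violated. For $p'_\phi$ there is a third alternative: some element of $\rel{Bool}$ is in neither $\rel{Zero}$ nor $\rel{One}$.

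Everything here except $\gamma_\phi$ can be checked in polynomial time. If these checks do not settle the instance, then $D\models\Gamma$ and $\rel{El}\neq\emptyset$. We reject if $|\mathbb B|=1$ and otherwise output the structures $\bA_u$, which is correct by~\eqref{eq:stalk}. For $p'_\phi$ we then have $|\mathbb B|=2$, so there is only one structure. This proves item~2.

For item~1, let $D_\bA$ have the universe of $\bA$ as $\rel{El}$, the two-element algebra as $\rel{Bool}$, the truth values in $\bA$ as $\rel{Val}_R$, and one element in $\rel{Out}$. It satisfies $\Gamma$. The set $A_0$ and every body map to it, and its only structure $\bA_u$ is $\bA$.
\end{proof}

In the second step, the structure has to contain the computation of a reduction. Encoding computations is the usual route to non-dichotomy results, see~\cite{FV,BG}. We consider deterministic machines $e$ whose outputs are pairs $(G,w)$ of a nonempty graph and a word.

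\begin{lemma}\label{lem:tableau}
There are a finite signature $\sigma$ containing a unary symbol $V$ and a binary symbol $E$, a $\Pi_2$-sentence $\chi$, and computable existential sentences $\delta_{e,w}$ with at least $|w|$ quantifiers, such that:
\begin{enumerate}
\item From every model $\bA$ of $\chi$ one can read off, in polynomial time, a triple $(e,x,w)$ such that $e$ on input $x$ outputs $(G,w)$, where $G\cong(V^\bA,E^\bA)$. Moreover, $\bA\models\delta_{e',w'}$ exactly if $(e',w')=(e,w)$.
\item If $e$ on input $x$ outputs a pair $(G,w)$ after $t$ steps, then a model of $\chi$ with the triple $(e,x,w)$ can be computed in time polynomial in $|e|+|x|+t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a deterministic machine $M$ with a single one-way infinite tape that has several tracks. On input $\langle e,x\rangle$ it simulates $e$ on $x$ with polynomial overhead. If the output is a pair $(G,w)$, then $M$ marks one cell for each vertex of $G$. For each edge, it enters a special state at a moment when exactly the cells of the two endpoints carry a flag. It enters this state at no other time. Finally, it writes $\langle e,w\rangle$ and an end marker at the start of the first track and halts. In all other cases it loops. A halting configuration counts as its own successor.

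Besides $V$ and $E$, let $\sigma$ contain $<$, $\rel{Min}$, $\rel{Max}$, $\rel{Succ}$, and a binary symbol $T_a$ for each possible content $a$ of a cell. The content includes the state if the head is on the cell. We read $T_a(i,j)$ as saying that cell $j$ has content $a$ in row $i$. The sentence $\chi$ says the following.
\begin{itemize}
\item The relation $<$ is a linear order, with least element $\rel{Min}$, greatest element $\rel{Max}$ and successor relation $\rel{Succ}$.
\item Every pair lies in exactly one $T_a$. The first row is an initial configuration, each further row follows from its predecessor by the local transition rules, and the last row contains a halting state.
\item $V(u)$ holds exactly if cell $u$ has the vertex mark in the last row.
\item $E(u,v)$ holds exactly if $u\neq v$ and both cells are flagged in some row that contains the special state.
\end{itemize}
Each statement is the universal closure of a Boolean combination of existential formulas, so $\chi$ can be written in $\Pi_2$. In row $i$ the head is on one of the first $i$ cells, so it never leaves the table. A model of $\chi$ is thus the table of a halting computation of $M$, and every such computation gives a model of polynomial size. The triple is read from the first and last rows. The sentence $\delta_{e,w}$ follows $\rel{Succ}$ from $\rel{Min}$ and spells out $\langle e,w\rangle$ and the end marker in the last row.
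\end{proof}

For a $\Sigma_2$-sentence $\psi$ on graphs, let $\psi^V$ be its relativization to $V$, and put
\[\phi(e,w,\psi)=\neg\chi\vee(\delta_{e,w}\wedge\psi^V),\]
written as a $\Sigma_2$-sentence. Each of its existential quantifiers contributes an atom to the root, so the trees of Lemma~\ref{lem:sigma} for this sentence have size at least $|w|$.

\begin{theorem}\label{thm:universal}
There is a finite binary signature with the following property. For every $L\in\Atwo$ that has both yes- and no-instances, there are decidable classes $\calP$ and $\calP'$ of wdPTs over it such that
\begin{enumerate}
\item the trees in $\calP$ have two nodes, and $\Eval\calP$ is equivalent to $L$ under fpt Turing reductions;
\item the trees in $\calP'$ consist of a root and two leaves, and $\Eval{\calP'}$ is equivalent to $L$ under many-one fpt-reductions.
\end{enumerate}
Conversely, the evaluation problem of every decidable class of wdPTs is in $\Atwo$.
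\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:sigma} to the signature of Lemma~\ref{lem:tableau}. Let $\kappa$ be the parameterization of $L$. By (F3) there is an fpt-reduction $x\mapsto(G_x,\psi_x)$ from $L$ to $\Sigma_2$ model checking on graphs. Let $e$ be a machine that runs this reduction and outputs $(G_x,\langle\kappa(x),\psi_x\rangle)$, with $\kappa(x)$ in unary.

For each number $k$ and each $\Sigma_2$-sentence $\psi$ on graphs, put $\phi_{k,\psi}=\phi(e,\langle k,\psi\rangle,\psi)$. Let $\calP$ and $\calP'$ consist of the trees $p_\phi$ and $p'_\phi$ for these sentences. The size of a tree bounds $k$ and $|\psi|$. So both classes are decidable, and a pair $(k,\psi)$ that gives a tree can be computed from that tree.

To reduce $L$ to evaluation, compute from $x$ the model $\bA$ of Lemma~\ref{lem:tableau}(2). This takes fpt time, and $\bA\models\phi_{\kappa(x),\psi_x}$ exactly if $x\in L$. Now apply Lemma~\ref{lem:sigma}(1). The size of the tree is bounded by a computable function of $\kappa(x)$.

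For the other direction, Lemma~\ref{lem:sigma}(2) leaves questions of the form $\bA\models\phi_{k,\psi}$. The sentence $\chi$ is fixed, so we can check it in polynomial time. If it is false, the answer is yes. Otherwise read off the triple $(e',x,w)$. If $(e',w)\neq(e,\langle k,\psi\rangle)$, the answer is no. In the remaining case, $\kappa(x)=k$ and $\psi_x=\psi$, and the answer is yes exactly if $x\in L$. This is an fpt Turing reduction. For $\calP'$ there is at most one question. We obtain a many-one reduction by sending the cases already decided to fixed instances of $L$.

Finally, the existence of a run with answer $\mu$ is expressed by a $\Sigma_2$-sentence, once the values of $\mu$ are named by unary relations. This gives membership in $\Atwo$.
\end{proof}

Both the dichotomy and the width measure of Theorem~\ref{thm:main} are therefore lost without (S1).

\begin{corollary}\label{cor:no}
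Assume $\FPT\neq\W1$. Over the signature of Theorem~\ref{thm:universal}, the following hold.
\begin{enumerate}
\item There is a decidable class of wdPTs of height one whose evaluation problem is not in $\FPT$, not $\W1$-hard and not $\coW$-hard.
\item There is no computable function $\omega$ from two-node wdPTs to $\mathbb N$ such that, for every decidable class $\calP$ of them, $\Eval\calP\in\FPT$ if and only if $\omega$ is bounded on $\calP$.
\end{enumerate}
\end{corollary}
\begin{proof}
For item~1, apply Theorem~\ref{thm:universal}(2) to the problem $L$ from (F4). If $L$ were $\coW$-hard, then $\coW\subseteq\W1$. The two classes would then be equal, and $L$ would be $\W1$-hard.

For item~2, suppose that $\omega$ exists. Let $\psi_k$ say that there is a clique of size $k$. By the recursion theorem, we can compute from $c$ and $k$ a machine $e(c,k)$ that acts as follows on a graph $G$. Using its own description, it first computes the tree
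\[p_{c,k}=p_{\phi(e(c,k),\langle c,k\rangle,\psi_k)}\]
and the number $\omega(p_{c,k})$. It outputs $(G,\langle c,k\rangle)$ if $\omega(p_{c,k})\le c$, and loops otherwise. We write $c$ and $k$ in unary, so that $|p_{c,k}|$ bounds both. The two classes below are then decidable.

Consider first $\{p_{c,k}\mid\omega(p_{c,k})>c\}$. The machines of these trees never halt. By Lemma~\ref{lem:tableau}(1), their sentences are all equivalent to $\neg\chi$. By Lemma~\ref{lem:sigma}(2), evaluation for this class is in $\FPT$. So $\omega$ is bounded on it by some $c_0$.

It follows that $\omega(p_{c_0,k})\le c_0$ for all $k$, since a tree violating this would belong to the first class and exceed its bound. Hence evaluation for $\{p_{c_0,k}\mid k\ge1\}$ is in $\FPT$. But $e(c_0,k)$ outputs its input graph $G$ within $f(k)\cdot|G|^{O(1)}$ steps, for a computable $f$. Lemmas \ref{lem:tableau}(2) and~\ref{lem:sigma}(1) thus reduce the clique problem to evaluation for this class. This contradicts $\FPT\neq\W1$.
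\end{proof}

\section{Consequences for SPARQL and Conclusion}\label{sec:concl}

A binary atom $R(u,v)$ corresponds to a triple pattern with the constant predicate $R$. Under this translation, a simple tree uses each predicate once, which excludes even a path of two edges with the same label. Theorem~\ref{thm:main} allows a predicate to be repeated within one basic graph pattern, subject to (S2). Theorem~\ref{thm:universal} and Corollary~\ref{cor:no}(2) apply to queries of the form
\begin{center}
\texttt{SELECT ?x WHERE \{ P1 OPTIONAL \{ P2 \} \}}
\end{center}
where \texttt{P1} and \texttt{P2} are basic graph patterns over a fixed finite set of predicates. Classifying all classes of such queries up to Turing equivalence would mean classifying all of $\Atwo$. The dichotomies without projection~\cite{MS17,Romero} therefore do not extend to SELECT queries, unless $\FPT=\W1$.

For queries without nested OPTIONALs, (S1) is the only restriction on self-joins in Theorem~\ref{thm:main}, and Corollary~\ref{cor:no} shows that it cannot be dropped. For nested queries we do not know whether (S2) can be dropped. It is used only in Lemma~\ref{lem:lift}, to keep default facts apart from the facts that carry constraints. We have also not classified separated trees of unbounded arity, or simple trees that are not well-designed.

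\end{document}
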